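\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\sss}{\mathbb S}
\newcommand{\hh}{\mathbb H}
\newcommand{\nn}{\mathcal N}
\newcommand{\ff}{\mathcal F}
\newcommand{\bd}{\partial}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Isothermic boundaries and isoparametric hypersurfaces]{Rigidity of stationary isothermic boundaries and isoparametric hypersurfaces in space-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let heat diffuse in a space-form, starting from the characteristic function of a smooth open set $\Omega$. Bisterzo and Savo found all three-dimensional domains whose boundary stays at temperature $\frac12$. We strengthen their theorem in two directions.

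First, we solve the problem on spheres of every dimension: $\bd\Omega\subset\sss^n$ stays at temperature $\frac12$ if and only if it is a minimal isoparametric hypersurface with equal multiplicities.

Second, we allow the boundary temperature to be an arbitrary function of time. Among connected boundaries in $\sss^n$, this weaker condition characterizes the isoparametric hypersurfaces. In $\rr^3$ and $\hh^3$ it characterizes the umbilical surfaces, the tubes around geodesics and the minimal helicoids. In $\rr^3$ this completes a classification begun by Magnanini, Prajapat and Sakaguchi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cauchy temperature and the main results}
Let $M^n_\sigma$ be the simply connected space-form of dimension $n\ge2$ and curvature $\sigma\in\{-1,0,1\}$, and let $\Delta$ be its nonnegative Laplacian. The \emph{Cauchy temperature} of an open set $\Omega$ is the bounded solution $u_C$ of
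\[
(\bd_t+\Delta)u_C=0\quad\text{on }(0,\infty)\times M^n_\sigma,\qquad u_C(0,\cdot)=\chi_\Omega .
\]

\noindent{\bf Assumptions on $\Omega$.} Throughout, $\Sigma=\bd\Omega$ is a nonempty smooth embedded hypersurface which also bounds the exterior $M^n_\sigma\setminus\overline\Omega$. Connectedness is assumed only where stated.

\smallskip
We call $\Sigma$ \emph{stationary isothermic} if there is a function $a$ such that
\begin{equation}\label{iso}
u_C(t,x)=a(t)\qquad\text{for all }t>0,\ x\in\Sigma .
\end{equation}
The special case $a\equiv\frac12$ is the \emph{$\frac12$-property}. Our starting point is the following result of Bisterzo and Savo, whose Euclidean case goes back to \cite{Ni,MPS,CSU}.

\begin{theorem}[\cite{BS}]\label{BS}
Let $\Omega\subset M^3_\sigma$ have connected boundary. The $\frac12$-property holds exactly when $\Sigma$ is totally geodesic, a right helicoid in $\rr^3$, the Clifford torus in $\sss^3$, or a minimal hyperbolic helicoid in $\hh^3$.
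\end{theorem}

A closed connected hypersurface of $\sss^n$ is \emph{isoparametric} if its principal curvatures are constant. By M\"unzner \cite{Mu} (see also \cite[Chapter 3]{CR}), it has $g\in\{1,2,3,4,6\}$ distinct principal curvatures, whose multiplicities alternate between two values $m_1,m_2$ with $n-1=\frac g2(m_1+m_2)$. It is a regular level set of a \emph{Cartan--M\"unzner function} $F:\sss^n\to[-1,1]$, which satisfies
\begin{equation}\label{CM}
|\nabla F|^2=g^2(1-F^2),\qquad \Delta F=g(g+n-1)F+\tfrac{g^2}{2}(m_1-m_2).
\end{equation}
The levels $\{F=c\}$ with $|c|<1$ are connected, mutually parallel and isoparametric.

\begin{theoremA}\label{A}
Let $\Omega\subset\sss^n$, with $n\ge2$ arbitrary.

\emph{(a)} $\Omega$ has the $\frac12$-property if and only if $\Sigma$ is a minimal isoparametric hypersurface with $m_1=m_2$.

\emph{(b)} $\Sigma$ is stationary isothermic if and only if, for some Cartan--M\"unzner function $F$, one of the following holds:
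\begin{enumerate}
\item $\Sigma=\{F=c\}$ with $|c|<1$;
\item $m_1=m_2$ and $\Sigma=\{F=c\}\cup\{F=-c\}$ with $0<c<1$.
\end{enumerate}
In particular, a connected $\Sigma$ is stationary isothermic if and only if it is isoparametric.
\end{theoremA}

The known classification of isoparametric hypersurfaces with $m_1=m_2=m$ (see \cite[Chapter 3]{CR}) makes part (a) explicit:
\begin{center}
\begin{tabular}{c|c|l}
$g$ & $n=gm+1$ & $\Sigma$\\ \hline
1 & any & the equator\\
2 & any odd $n$ & the Clifford hypersurface $\sss^m(1/\sqrt2)\times\sss^m(1/\sqrt2)$\\
3 & $4,7,13,25$ & Cartan's minimal hypersurfaces\\
4 & $5,9$ & the minimal homogeneous examples with $m=1,2$\\
6 & $7,13$ & the minimal homogeneous examples with $m=1,2$
\end{tabular}
\end{center}
For instance, in even dimension $n\ge6$ only hemispheres have the $\frac12$-property. Smoothness cannot be dropped, since $\{x_1x_2>0\}$ has the $\frac12$-property by symmetry.

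In dimension three we treat \eqref{iso} for all three curvatures.

\begin{theoremA}\label{B}
Let $\Omega\subset M^3_\sigma$ have connected boundary. Then $\Sigma$ is stationary isothermic if and only if it is one of the following:
\begin{enumerate}
\item a complete totally umbilical surface;
\item a tube of constant radius around a complete geodesic;
\item a right helicoid in $\rr^3$, or a minimal hyperbolic helicoid in $\hh^3$.
\end{enumerate}
\end{theoremA}

The surfaces of Theorem \ref{BS} are the minimal members of this list. We do not obtain a classification in $\rr^n$ or $\hh^n$ for $n\ge4$.

\subsection{Uniform density and the earlier classifications}
Say that $\Omega$ is \emph{uniformly dense} if, for each $r>0$, the volume $|\Omega\cap B_r(x)|$ is independent of $x\in\Sigma$. Say that it is \emph{$\frac12$-uniformly dense} if this volume is always $\frac12|B_r(x)|$. Answering a question of Cimmino, Nitsche \cite{Ni} showed that in $\rr^3$ the second condition leaves only the plane and the helicoid.

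Magnanini, Prajapat and Sakaguchi \cite{MPS} proved that in Euclidean space uniform density is equivalent to \eqref{iso}. They showed that a connected $\Sigma\subset\rr^3$ is then a sphere, a circular cylinder or a minimal surface, and that a minimal example of finite total curvature is a plane. The last statement was extended in \cite[Section 5]{MPSS} using the theory of minimal surfaces of finite topology. Theorem \ref{B} settles the minimal case with no hypothesis on topology or curvature. Our results also answer Cimmino's question on all spheres.

\begin{theoremA}\label{C}
Theorems \ref{A} and \ref{B} remain true with uniform density in place of \eqref{iso}, and $\frac12$-uniform density in place of the $\frac12$-property.
\end{theoremA}

\subsection{The strategy of proof; normal great circles}
The arguments of \cite{Ni,BS} extract a differential equation on a surface from the first terms of a local expansion. We follow that route for Theorem \ref{B}. The proof of Theorem \ref{A} is global, and studies the great circles normal to $\Sigma$. It has four steps.
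\begin{enumerate}
\item $\Sigma$ is the zero set of a polynomial $P$, and on each complexified normal circle all zeros of $P$ are real.
\item The mirror image in $\Sigma$ of a normal circle is again a normal circle. With the first step, this shows that normal circles are never tangent to $\Sigma$.
\item The successive crossings with $\Sigma$ therefore form closed exact Lagrangian submanifolds of $T^*\Sigma$. Periodicity of the geodesic flow forces them to lie in the zero section, so that every crossing is orthogonal.
\item It follows that $P$ has the same profile along nearby normal circles, and that the focal distances are critical points of this profile. Hence they are constant.
\end{enumerate}

\subsection{Related results and sources of the methods}
For the Dirichlet problem, Savo \cite{Sa16,Sa18} proved that constant boundary heat flow characterizes isoparametric tubes. Condition \eqref{iso} does not prescribe the flow, and the helicoid shows that in general it does not imply isoparametricity. Stationary isothermic interfaces between two different conductors are studied in \cite{CSU} and, on $\sss^n$, by Bisterzo and Sakaguchi \cite{BSa}. Here the conductivity is the same on both sides.

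Several of our tools are borrowed. Common divisors of harmonic polynomials, together with the cancellation of singularities at mirror points, were used by Agranovsky and Quinto \cite{AQ} for the circular Radon transform. The resolvent expansion of Appendix \ref{appD} follows the method of \cite{CSU}, and the invariant $\dv(S\bar\nabla K)$ comes from \cite{BS}. Theorem \ref{E} is not new: it is a form of the nondegeneracy of Viterbo's spectral norm \cite{Vi}, for general exact Lagrangians.

\subsection{Scheme of the paper}
Section \ref{prep} states two preparatory theorems, and Section \ref{suff} checks the examples. Section \ref{poly} carries out step (1), and Section \ref{circles} steps (2)--(4). Section \ref{divs} treats minimal surfaces in $M^3_\sigma$. Section \ref{end} concludes the proofs of Theorems \ref{A} and \ref{B}. The appendices prove the preparatory theorems and Theorem \ref{C}.

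\section{Main preparatory theorems}\label{prep}

Let $N$ be the inner unit normal of $\Sigma$, let $S=-\nabla N$ be the shape operator and $\eta=\tr S$. We write $\bar\nabla$ for the tangential gradient and, if $n=3$, $K$ for the Gaussian curvature. The Gaussian asymptotics of the heat kernel give the standard pointwise limits, as $t\to0$,
\begin{equation}\label{small}
u_C\to\chi_\Omega\ \text{ off }\Sigma,\qquad
u_C\to\tfrac12\ \text{ and }\ \sqrt{4\pi t}\,\bd_Nu_C\to1\ \text{ on }\Sigma .
\end{equation}
The first theorem collects the local consequences of \eqref{iso}.

\begin{theoremA}\label{D}
Let $\Sigma\subset M^n_\sigma$ be stationary isothermic. Then $\eta$ and $\tr S^3$ are constant on $\Sigma$, with the same values on all components. Both vanish if $\Omega$ has the $\frac12$-property. If $n=3$ and $\eta=0$, then $\dv(S\bar\nabla K)$ is constant.
\end{theoremA}

The second is symplectic. We denote by $\lambda$ the Liouville form of a cotangent bundle.

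\begin{theoremA}\label{E}
Let $Q$ be a closed connected real-analytic manifold of positive dimension. Let $L\subset T^*Q$ be a compact, connected, embedded real-analytic Lagrangian submanifold without boundary, with $\lambda|_L=dH$. If $H$ takes at most one value on the intersection of $L$ with the zero section, then $L$ is contained in the zero section.
\end{theoremA}

The proofs are in Appendices \ref{appD} and \ref{appE}.

\section{Sufficient conditions}\label{suff}

\subsection{Isoparametric hypersurfaces}
Write $F=\cos g\theta$ with $\theta\in[0,\pi/g]$, and put $T=\tan(g\theta/2)$. By \eqref{CM}, $|\nabla\theta|=1$ on the regular levels. Their mean curvature with respect to $\nabla\theta$ is $\eta(\theta)=\Delta\theta$, and
\begin{equation}\label{eta}
\eta=\frac g2\Big(m_2T-\frac{m_1}T\Big),\qquad
\eta''=\frac{g^2}2\eta+\frac{g^3}4\Big(m_2T^3-\frac{m_1}{T^3}\Big).
\end{equation}
In particular, if $m_1=m_2$ the minimal level is $\{F=0\}$.

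The push-forward of the volume by $F$ has density proportional to $(1-x)^{(m_1-1)/2}(1+x)^{(m_2-1)/2}$. Let $p_k$ be its orthogonal polynomials. By \eqref{CM}, the symmetric operator $\Delta$ preserves the polynomials in $F$ of degree at most $k$. So each $p_k(F)$ is an eigenfunction. Consequently, if $\chi_\Omega$ is a function of $F$, so is $u_C(t,\cdot)$. This proves \eqref{iso} for $\Sigma=\{F=c\}$.

If $m_1=m_2$, then $p_k$ has the parity of $k$, and the heat flow preserves parity in $F$. For $\Sigma=\{|F|=c\}$ the function $u_C$ is even in $F$, which gives \eqref{iso}. For $\Sigma=\{F=0\}$ the function $u_C-\frac12$ is odd in $F$, which gives the $\frac12$-property.

\subsection{The surfaces of Theorem \ref{B}}
Each surface in (1) or (2) is an orbit of a connected group of isometries. This group preserves $\Omega$, hence $u_C$, and \eqref{iso} follows. The helicoids have the $\frac12$-property by Theorem \ref{BS}.

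\section{Rigidity on the sphere: the defining polynomial}\label{poly}

In this section and the next, $\Sigma\subset\sss^n\subset\rr^{n+1}$ is stationary isothermic. Expand $\chi_\Omega=\sum_{k\ge0}f_k$, where $f_k$ is a homogeneous harmonic polynomial of degree $k$. Then $u_C=\sum e^{-\lambda_kt}f_k$ with $\lambda_k=k(k+n-1)$. By uniqueness of Dirichlet series, \eqref{iso} is equivalent to
\begin{equation}\label{ck}
f_k=c_k\quad\text{on }\Sigma,\qquad k\ge0,
\end{equation}
for some constants $c_k$. These grow at most polynomially, because $\|f_k\|_{L^2}$ is bounded. Below, $z\cdot w$ denotes the complex bilinear product on $\mathbb C^{n+1}$.

\subsection{The boundary is algebraic}

\begin{lemma}\label{P}
There is a real polynomial $P$ of degree $d\ge1$, with top homogeneous part $P_d$, such that:
\begin{enumerate}
\item $\Sigma=\sss^n\cap\{P=0\}$, and the spherical gradient $\nabla P$ does not vanish on $\Sigma$;
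\item if $z\cdot z=1$ and $P(z)=0$, then $f_k(z)=c_k$ for all $k$;
\item if $z\cdot z=0$ and $P_d(z)=0$, then $f_k(z)=0$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\rr[x_0,\dots,x_n]/(|x|^2-1)$ is factorial for $n\ge2$. This classical fact follows from Nagata's criterion: $1-x_0$ is prime, and inverting it gives a localization of a polynomial ring, by stereographic projection.

In this ring let $P$ be a greatest common divisor of the elements $f_k-c_k$, which are not all zero. Write $f_k-c_k=PR_k$, and represent $P$ and $R_k$ by polynomials of least degree. Then (2) holds.

The $R_k$ have no common prime factor, so their common zero set has dimension at most $n-2$. By \eqref{ck}, $P$ vanishes on a dense subset of $\Sigma$, hence on $\Sigma$. Conversely, if $x\in\sss^n$ and $P(x)=0$, then $u_C(t,x)=a(t)\to\frac12$, and $x\in\Sigma$ by \eqref{small}. If also $\nabla P(x)=0$, then $\nabla f_k(x)=0$ for all $k$. This gives $\nabla u_C(t,x)=0$ for all $t$, against \eqref{small}. So (1) holds.

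Finally, let $k\ge1$ and $f_k\ne0$. The prime polynomial $|x|^2$ divides neither the harmonic polynomial $f_k$ nor, by minimality of the degrees, the top parts of $P$ and $R_k$. Comparing top parts in $f_k-c_k\equiv PR_k$ modulo $|x|^2-1$, we find $f_k\equiv P_d\,(R_k)_{\rm top}$ modulo $|x|^2$. This proves (3).
\end{proof}

\subsection{Zeros on the normal circles}
Let $\nn$ be the compact manifold of unit normal vectors $\nu=(y,e)$, where $y\in\Sigma$ and $e=\pm N(y)$. It is real-analytic by Lemma \ref{P}. Put
\[
\gamma_\nu(t)=y\cos t+e\sin t,\qquad \varphi(\nu,t)=P(\gamma_\nu(t)).
\]

\begin{theorem}\label{real}
For each $\nu\in\nn$, the trigonometric polynomial $\varphi(\nu,\cdot)$ has degree exactly $d$, and all its complex zeros are real.
\end{theorem}

\begin{proof}
We may take $e=N(y)$. For $\epsilon\in\mathbb C$ with $|\epsilon|<1$ set
\[
z_\epsilon=\frac{1+\epsilon}2\,y+\frac{1-\epsilon}{2i}\,e,\qquad\text{so that}\quad z_\epsilon\cdot z_\epsilon=\epsilon .
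\]
\emph{Claim: the series $\sum_k f_k(z_\epsilon)\zeta^k$ has radius of convergence at most $1$.}

The claim implies the theorem. Indeed, the coefficient of $e^{idt}$ in $\varphi$ is $P_d(z_0)$. If it vanished, the series for $\epsilon=0$ would be constant by Lemma \ref{P}(3). If $\varphi(\nu,\cdot)$ had a nonreal zero, it would have one, $\tau$, with $\operatorname{Im}\tau<0$. For $\epsilon=e^{-2i\tau}$ we have $z_\epsilon=e^{-i\tau}\gamma_\nu(\tau)$. By Lemma \ref{P}(2), $f_k(z_\epsilon)=e^{-ik\tau}c_k$ would then decay exponentially.

To prove the claim, put $m=\frac{n+1}2$ and $w=x\cdot y+i\,x\cdot e$ for $x\in\sss^n$. The Poisson formula for the unit ball, continued analytically to the point $\zeta z_\epsilon$, gives for small $\zeta$
\[
\sum_kf_k(z_\epsilon)\zeta^k=\frac{1-\epsilon\zeta^2}{|\sss^n|}\,I(\zeta),\qquad
I(\zeta)=\int_\Omega Y_\zeta(x)^{-m}\,dx,
\]
where
\[
Y_\zeta=1-\zeta\bar w-\epsilon\zeta w+\epsilon\zeta^2=(1-\epsilon\zeta w)-\zeta(\bar w-\epsilon\zeta).
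\]
We have $|1-\epsilon\zeta w|^2-|\bar w-\epsilon\zeta|^2=(1-|w|^2)(1-|\epsilon\zeta|^2)$. Hence $Y_\zeta\neq0$ for $|\zeta|<1$, and $I$ is holomorphic in the unit disc. Moreover $Y_1=0$ forces $|w|=1$, and then $Y_1=(1-\bar w)(1-\epsilon w)$. So $Y_1$ vanishes only at $x=y$. It suffices to show that
\[
I'(1-\delta)=-m\int_\Omega Y_\zeta^{-m-1}\,\bd_\zeta Y_\zeta\,dx\,\Big|_{\zeta=1-\delta}
\]
is unbounded as $\delta\downarrow0$. The complement of a neighbourhood of $y$ contributes $O(1)$.

Near $y$ use the coordinates $x=\sqrt{1-|v|^2}\,\gamma_\nu(s)+v$, with $v\in T_y\Sigma$. There $\Omega$ is given by $s>\frac12\scal{Sv}v+O(|v|^3)$. Put $\beta=\frac{1+\epsilon}{1-\epsilon}$ and $D=\delta+|s|+|v|^2$. At $\zeta=1-\delta$,
\[
Y_\zeta=(1-\epsilon)\Big(\delta+is+\frac\beta2|v|^2\Big)+O(D^2),\qquad
\bd_\zeta Y_\zeta=-(1-\epsilon)+O(D).
\]
Since $\operatorname{Re}\beta>0$, for small $D$ we have $|Y_\zeta|\ge cD$ with $c>0$, and $Y_\zeta/(1-\epsilon)$ avoids the negative real axis. Thus our branch of $Y_\zeta^{-m-1}$ is a constant multiple of the principal power of $Y_\zeta/(1-\epsilon)$.

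Replace $(s,v)$ by $(\delta s,\sqrt\delta\,v)$. The function $(1+|s|+|v|^2)^{-m-1}$ is integrable on $\rr\times\rr^{n-1}$. By dominated convergence, $\delta I'(1-\delta)$ tends to a nonzero multiple of
\[
\int_{s>\frac12\scal{Sv}v}\Big(1+is+\frac\beta2|v|^2\Big)^{-m-1}ds\,dv
=\frac1{im}\int_{\rr^{n-1}}\Big(1+\frac12\sum_j(\beta+i\kappa_j)v_j^2\Big)^{-m}dv,
\]
where the $\kappa_j$ are the principal curvatures at $y$. Insert $b^{-m}=\Gamma(m)^{-1}\int_0^\infty r^{m-1}e^{-rb}\,dr$ and integrate the Gaussians. The last integral equals
\[
\frac{(2\pi)^{(n-1)/2}}{\Gamma(m)}\prod_j(\beta+i\kappa_j)^{-1/2}\ne0 .
\]
This proves the claim.
\end{proof}

\section{Rigidity of the normal circles}\label{circles}

Our goal in this section is the following statement.

\begin{theorem}\label{levels}
A stationary isothermic boundary in $\sss^n$ is a finite union of regular levels of one Cartan--M\"unzner function.
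\end{theorem}

Let $\Phi_t$ be the geodesic flow on the unit tangent bundle, and let
\[
X=\{(\nu,t)\in\nn\times\rr:\ \varphi(\nu,t)=0\}.
\]
This set is compact modulo $t\mapsto t+2\pi$. We call $(\nu,t)\in X$ \emph{tangent} or \emph{orthogonal} if $\gamma_\nu'(t)$ is, respectively, tangent or orthogonal to $\Sigma$.

At $\nu=(y,e)$ choose orthonormal principal directions $e_i$, regarded as vectors of $\rr^{n+1}$, with principal curvatures $\kappa_i$ relative to $e$. If $\bd_i$ denotes the derivative on $\nn$ in the direction $e_i$, then
\begin{equation}\label{jac}
\bd_i\gamma_\nu(t)=J_i(t)e_i,\qquad
\bd_i\varphi=J_i(t)\scal{\nabla P(\gamma_\nu(t))}{e_i},
\end{equation}
where $J_i(t)=\cos t-\kappa_i\sin t$. The zeros of $J_i$ are simple.

\subsection{The reflection law}
For a unit vector $\xi$ based on $\Sigma$, let $\xi^*=\xi-2\scal\xi NN$. For $(\nu,t)\in X$ define
\[
R(\nu,t)=\big(\Phi_{-t}((\Phi_t\nu)^*),\,t\big).
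\]

\begin{lemma}\label{refl}
If $(\nu,t)\in X$ is not orthogonal, then $R(\nu,t)\in X$.
\end{lemma}

\begin{proof}
Tangent points are fixed by $R$, so assume that the crossing is transversal. Consider the solution $W=e^{-it\sqrt\Delta}\chi_\Omega$ of the wave equation. The wave front set of $\chi_\Omega$ consists of all nonzero conormals of $\Sigma$. By propagation of singularities \cite[Section 23.1]{Ho}, and identifying vectors with covectors,
\[
WF(W)=\{(s,\gamma_{\nu'}(s);-r,\,r\gamma_{\nu'}'(s)):\ \nu'\in\nn,\ s\in\rr,\ r>0\}.
\]
By \eqref{ck}, the trace of $W$ on $\rr\times\Sigma$ is $\sum c_ke^{-it\sqrt{\lambda_k}}$, a distribution in $t$ alone. Its wave front set therefore contains no covector with a nonzero component along $\Sigma$.

We use the theorem on transversal reflection \cite[Section 24.2]{Ho}. It says that if a ray in $WF(W)$ hits $\rr\times\Sigma$ transversally, at a covector whose tangential part is outside the wave front set of the trace, then the reflected ray also lies in $WF(W)$. It applies at $(\nu,t)$, because $\gamma'_\nu(t)$ has a nonzero component along $\Sigma$. Thus $(\Phi_t\nu)^*=\Phi_t\nu'$ for some $\nu'\in\nn$.
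\end{proof}

\subsection{Absence of tangencies}

\begin{lemma}\label{double}
At a tangent point of $X$ we have $\varphi_{tt}\ne0$, and $\bd_i\varphi_t\neq0$ for some $i$.
\end{lemma}

\begin{proof}
We recall a standard fact on hyperbolic functions. Let $\psi(s,t)$ be a real-analytic family of real trigonometric polynomials in $t$ with only real zeros. If $t_0$ is a zero of $\psi(0,\cdot)$ of order $k\ge2$, then $\psi_s(0,t_0)=0$. Otherwise $\delta^{-k}\psi(\pm\delta^k,t_0+\delta z)$ would converge, as $\delta\downarrow0$, to $az^k\pm b$ with $ab\ne0$. For one of the signs this polynomial has nonreal zeros, which contradicts Hurwitz's theorem.

At a tangent point $\nabla P$ is nonzero and orthogonal to $\gamma_\nu'$. So $\scal{\nabla P}{e_i}\ne0$ for some $i$. By Theorem \ref{real} and the fact above, $\bd_i\varphi=0$. Then \eqref{jac} gives $J_i=0$, and hence
\[
\bd_i\varphi_t=J_i'\scal{\nabla P}{e_i}\ne0 .
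\]
By Rolle's theorem, $\varphi_t$ also has only real zeros. The same fact, applied to $\varphi_t$, shows that $\varphi_{tt}\ne0$.
\end{proof}

\begin{lemma}\label{notan}
$X$ has no tangent points.
\end{lemma}

\begin{proof}
Put $\alpha=|\varphi_t|$ on $X$, and suppose that $Z=\{\alpha=0\}$ is not empty. By Lemma \ref{double} and compactness, $|\varphi_{tt}|$ has a positive lower bound on $\{\alpha\le\alpha_0\}$ for some small $\alpha_0<\min_\Sigma|\nabla P|$.

\emph{Step 1: the positive values of $\alpha$ are bounded away from zero.} Take $(\nu,t)\in X$ with $0<\alpha\le\alpha_0$; this point is not orthogonal. If $\alpha_0$ is small, Taylor's formula shows that $\varphi(\nu,\cdot)$ has another zero at
\[
t-2\varphi_t/\varphi_{tt}+O(\alpha^2),
\]
and that there $|\varphi_t|=\alpha+O(\alpha^2)$. The reflection $R$ reverses the sign of $\varphi_t$. It changes $\varphi_{tt}=\nabla^2P(\gamma',\gamma')$ only by $O(\alpha)$, and so preserves its sign. Hence for one of the points $(\nu,t)$, $R(\nu,t)$ of $X$ the neighbouring zero comes later than $t$. We obtain $(\nu^+,t^+)\in X$ with
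\[
C^{-1}\alpha\le t^+-t\le C\alpha,\qquad |\log(\alpha^+/\alpha)|\le C(t^+-t),
\]
for a uniform constant $C$. We may assume $C\alpha_0<\pi$.

Start from a point with $0<\alpha\le e^{-3\pi C}\alpha_0$, and iterate. While the elapsed time is at most $3\pi$, the successive values stay between $e^{-3\pi C}\alpha$ and $e^{3\pi C}\alpha$. So the iteration continues, with steps bounded below, until it passes a multiple of $2\pi$. This produces a point of $X$ at which both $|\varphi_t|$ and $\operatorname{dist}(t,2\pi\mathbb Z)$ are $O(\alpha)$. But $|\varphi_t|\ge\min_\Sigma|\nabla P|$ for $t\in2\pi\mathbb Z$, and $\varphi_{tt}$ is bounded. Thus $\alpha$ cannot be arbitrarily small.

\emph{Step 2.} By Step 1, $Z$ is open in $X$. Choose $(\nu_0,t_0)\in Z$ with $t_0>0$ least possible. For $\nu$ near $\nu_0$, the function $\varphi(\nu,\cdot)$ has complex zeros near $t_0$. They are real by Theorem \ref{real}, and therefore give points of $Z$. So they coincide with the unique zero $t(\nu)$ of $\varphi_t(\nu,\cdot)$ near $t_0$. By Lemma \ref{double}, $\bd_it=-\bd_i\varphi_t/\varphi_{tt}\ne0$ at $\nu_0$ for some $i$. This contradicts the minimality of $t_0$.
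\end{proof}

\subsection{All crossings are orthogonal}
By Theorem \ref{real} and Lemma \ref{notan}, the zeros of $\varphi(\nu,\cdot)$ are analytic functions on $\nn$:
\[
\dots<t_{-1}<t_0=0<t_1<\dots,\qquad t_{j+2d}=t_j+2\pi .
\]
For a component $\mathcal C$ of $\nn$ and $j\ge1$, let the \emph{sheet} $(\mathcal C,j)$ be the graph of $t_j$ over $\mathcal C$. The sheets are the components of $X\cap\{t>0\}$.

On a sheet, the point $\gamma_\nu(t_j(\nu))$ stays in one component $Q$ of $\Sigma$, and the circle always crosses $Q$ towards the same side. Define
\[
\iota:\mathcal C\to T^*Q,\qquad
\iota(\nu)=\big(\gamma_\nu(t_j),\ \scal{\gamma_\nu'(t_j)}{\cdot}|_{TQ}\big).
\]
This is an analytic embedding. Indeed, $\iota(\nu)$ and the known side determine $\Phi_{t_j}\nu$ smoothly, and $\nu$ is recovered smoothly by going back $j$ transversal crossings. Since $\bd_i\gamma_\nu\perp\gamma_\nu'$ by \eqref{jac},
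\begin{equation}\label{exact}
\iota^*\lambda=dt_j .
\end{equation}
So $\iota(\mathcal C)$ is an exact Lagrangian submanifold. Its intersections with the zero section are the orthogonal points of the sheet.

\begin{lemma}\label{orth}
All points of $X$ are orthogonal, and each $t_j$ is locally constant.
\end{lemma}

\begin{proof}
Call a sheet \emph{oblique} if it contains a non-orthogonal point. By \eqref{exact} and periodicity, it is enough to exclude oblique sheets.

Let $(\mathcal C,j)$ be oblique. By analyticity its non-orthogonal points are dense. By Lemma \ref{refl} and continuity, $R$ maps the whole sheet into $X$. The image lies in a single sheet $(\mathcal C',j')$, which is again oblique. Let $\mathcal C_1$ be the component of $\nn$ formed by the normals of $Q$ pointing to the side that the circles enter at time $t_j$. We call $(\mathcal C_1,j')$ the \emph{successor} of $(\mathcal C,j)$.

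\emph{Claim: if $(\nu,\ell)$ is an orthogonal point of $(\mathcal C,j)$, then $(\Phi_\ell\nu,\ell)$ is an orthogonal point of the successor, and the successor is oblique.}

Put $\nu_1=\Phi_\ell\nu\in\mathcal C_1$ and $\nu_2=\Phi_{2\ell}\nu$. A minus sign will denote reversal of a vector at the same base point. As $\nu_1^*=-\nu_1$, we have $R(\nu,\ell)=(-\nu_2,\ell)$. Hence $-\nu_2\in\mathcal C'$ and $t_{j'}(-\nu_2)=\ell$. This means that $\gamma_\nu$ crosses $\Sigma$ exactly $j'-1$ times during $(\ell,2\ell)$, and orthogonally at time $2\ell$. So $t_{j'}(\nu_1)=\ell$, which is the first assertion.

Suppose the successor were not oblique. Then $t_{j'}\equiv\ell$ on $\mathcal C_1$ by \eqref{exact}, and $\Phi_\ell$ would embed the closed manifold $\mathcal C_1$ in $\nn$. The image would be a component containing $\nu_2$, namely $-\mathcal C'$. Reversing directions gives $\Phi_\ell(\mathcal C')=-\mathcal C_1$. So the sheet $(\mathcal C',j')$ would be $\mathcal C'\times\{\ell\}$ and consist of orthogonal points. This contradiction proves the claim.

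If $(\mathcal C,j)$ has an orthogonal point, the claim lets us take successors indefinitely. Their indices $j_0=j,j_1,j_2,\dots$ depend only on the sheet $(\mathcal C,j)$. For \emph{every} orthogonal point $(\nu,\ell)$ of this sheet, the claim gives
\[
k\ell=t_{j_0+\dots+j_{k-1}}(\nu),\qquad k\ge1 .
\]
Since $|t_i-\pi i/d|\le2\pi$ for all $i$, it follows that
\[
\ell=\frac\pi d\,\lim_{k\to\infty}\frac{j_0+\dots+j_{k-1}}k .
\]
Thus $t_j$ takes at most one value on the orthogonal points of the sheet. By Theorem \ref{E}, $\iota(\mathcal C)$ lies in the zero section. This contradicts obliqueness.
\end{proof}

\subsection{Proof of Theorem \ref{levels}}
Fix a component $\mathcal C$ of $\nn$. For $\nu\in\mathcal C$, the trigonometric polynomials $\varphi(\nu,\cdot)$ have degree $d$ and the same $2d$ zeros in a period. Hence
\[
\varphi(\nu,t)=b(\nu)\,q(t)
\]
with a fixed nonconstant trigonometric polynomial $q$ and a smooth nowhere vanishing $b$.

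Fix $\nu$, and write $\kappa_i=\cot\theta_i$ with $\theta_i\in(0,\pi)$, so that $J_i(\theta_i)=0$. Then $q(\theta_i)\ne0$. Otherwise, by Lemma \ref{orth}, $\Phi_{\theta_i}$ would embed $\mathcal C$ in $\nn$. As $\nn\to\Sigma$ is a covering, $\nu'\mapsto\gamma_{\nu'}(\theta_i)$ would be an immersion, contrary to $J_i(\theta_i)=0$.

Evaluating \eqref{jac} at $t=\theta_i$ now gives $\bd_ib=0$ for each $i$. So $b$ is constant, say $b=1$. Then \eqref{jac} shows that $\scal{\nabla P(\gamma_\nu(t))}{e_i}=0$ for all $t$ and $i$. In other words,
\[
\nabla P(\gamma_\nu(t))=q'(t)\,\gamma_\nu'(t)\qquad\text{on }\mathcal C\times\rr .
\]
Apply $\bd_i$ to this identity of $\rr^{n+1}$-valued functions, at $t=\theta_i$. The left side gives $0$, because $\bd_i\gamma_\nu(\theta_i)=0$. The right side gives $q'(\theta_i)J_i'(\theta_i)e_i$. So each $\theta_i$ belongs to the finite set of zeros of $q'$ in $(0,\pi)$. By continuity, the principal curvatures are constant on $\mathcal C$.

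Thus the component $\Sigma_0$ of $\Sigma$ below $\mathcal C$ is a regular level of a Cartan--M\"unzner function $F$. Every point of $\sss^n$ lies on a circle normal to $\Sigma_0$. By Lemma \ref{orth}, each component of $\Sigma$ is therefore of the form $\{\gamma_\nu(t_j):\nu\in\mathcal C\}$ with $t_j$ constant. It is a hypersurface parallel to $\Sigma_0$, hence a regular level of $F$. \qed

\section{Rigidity of the constant divergence condition}\label{divs}

The $\frac12$-property leads in \cite{BS} to the equation $\dv(S\bar\nabla K)=0$. Under \eqref{iso}, Theorem \ref{D} gives only a constant right-hand side. We show that this makes no difference, even locally.

\begin{theorem}\label{const}
If a minimal surface in $M^3_\sigma$ satisfies $\dv(S\bar\nabla K)=c$ for a constant $c$, then $c=0$.
\end{theorem}

\begin{proof}
Assume $c\ne0$, so that there is a non-umbilical point. The Hopf differential is holomorphic. Hence near that point there are coordinates in which the fundamental forms are $e^\omega(du^2+dv^2)$ and $2\,du\,dv$, as in \cite[Section 6]{BS}. Then
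\[
K=\sigma-e^{-2\omega},\qquad S\bar\nabla K=e^{-2\omega}(K_v\bd_u+K_u\bd_v),
\]
and $\dv(S\bar\nabla K)=4e^{-4\omega}(\omega_{uv}-3\omega_u\omega_v)$. Put $p=\omega_u$, $q=\omega_v$ and $z=pq$. The Gauss equation and the hypothesis read
\begin{equation}\label{sys}
\omega_{uu}+\omega_{vv}=W,\qquad \omega_{uv}=3z+G,
\end{equation}
where $W=2e^{-\omega}-2\sigma e^\omega$ and $G=\frac c4e^{4\omega}$. A dot will denote $d/d\omega$.

Apply $\bd_u^2+\bd_v^2$ to the second equation and use the first. Since $\ddot W=W$,
\[
Wz+\dot W\omega_{uv}=6\dot Wz+6W\omega_{uv}+4GW+16G(p^2+q^2).
\]
Substituting $\omega_{uv}=3z+G$ and dividing by $16G$, we get
\begin{equation}\label{quad}
p^2+q^2+2Az+B=0,
\end{equation}
where
\[
A=\frac{3\dot W+17W}{32G}=\frac{7e^{-5\omega}-10\sigma e^{-3\omega}}{2c},\qquad B=\frac{10W-\dot W}{16}.
\]

Let $\xi_1=p+Aq$ and $\xi_2=q+Ap$. Add $\xi_2$ times the $u$-derivative of \eqref{quad} to $\xi_1$ times its $v$-derivative. By \eqref{sys},
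\begin{equation}\label{elim}
2W\xi_1\xi_2+2(\xi_1^2+\xi_2^2)(3z+G)+(p\xi_2+q\xi_1)(2\dot Az+\dot B)=0 .
\end{equation}
On the other hand, \eqref{quad} gives
\begin{align*}
\xi_1\xi_2&=(1-A^2)z-AB,\\
\xi_1^2+\xi_2^2&=2A(1-A^2)z-(1+A^2)B,\\
p\xi_2+q\xi_1&=2(1-A^2)z-AB .
\end{align*}
So \eqref{elim} is a quadratic equation for $z$ whose coefficients depend only on $\omega$. Its leading coefficient is
\[
4(1-A^2)(3A+\dot A)=-\frac{28}c\,(1-A^2)\,e^{-5\omega}.
\]

As $G\ne0$, the function $\omega$ is not constant on any open set. We may thus work on a small open set where $d\omega\ne0$ and $A^2\ne1$, and where the level curves of $\omega$ are connected. On each level curve $z$ takes finitely many values. By \eqref{quad}, so does $(p,q)$. Therefore $p$ and $q$ are functions of $\omega$.

The identity $p_v=q_u$ becomes $\dot pq=\dot qp$, so the direction of $(p,q)$ is constant. Hence $\omega=w(au+bv)$ with $a^2+b^2=1$ and $w'\ne0$. Now \eqref{sys} says that $w''=W$ and $ab(W-3w'^2)=G$. Differentiating the latter equation gives
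\[
ab\,(\dot W-6W)=c\,e^{4\omega}
\]
on an interval of values of $\omega$. This is impossible, because the left side is a linear combination of $e^{\omega}$ and $e^{-\omega}$.
\end{proof}

\section{End of proof}\label{end}

Sufficiency was shown in Section \ref{suff}, so only necessity remains.

\subsection{Proof of Theorem \ref{A}}
By Theorem \ref{levels}, $\Sigma$ consists of levels $\theta_1<\dots<\theta_r$, in the notation of \eqref{eta}. Along them $N$ is alternately $\nabla\theta$ and $-\nabla\theta$, in one order or the other. The Riccati equation $S'=S^2+I$ gives $\eta''=2\tr S^3+2\eta$. By Theorem \ref{D}, both $(-1)^i\eta(\theta_i)$ and $(-1)^i\eta''(\theta_i)$ are independent of $i$. Since $\eta$ is strictly increasing in $\theta$, we have $r\le2$.

If $r=1$ we are in case (1) of (b). If $r=2$, then $\eta(\theta_1)+\eta(\theta_2)=0$ and $\eta''(\theta_1)+\eta''(\theta_2)=0$. By \eqref{eta}, these equations say that
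\[
T_1T_2=\frac{m_1}{m_2}=(T_1T_2)^3 .
\]
Hence $m_1=m_2$ and $T_1T_2=1$. So the two values of $F$ are opposite, which is case (2).

Under the $\frac12$-property, $\eta$ and $\eta''$ vanish on $\Sigma$. Then $r=1$ and $T^2=m_1/m_2=T^6$. Thus $m_1=m_2$ and $\Sigma=\{F=0\}$, which proves (a). \qed

\subsection{Proof of Theorem \ref{B}}
By Theorem \ref{D}, both $\eta$ and $\tr S^3=\eta^3-3\eta\det S$ are constant.

If $\eta\ne0$, the principal curvatures are constant. By the classical theorems of Levi-Civita and Cartan \cite[Chapter 3]{CR}, a complete connected surface of $M^3_\sigma$ with this property is totally umbilical or a tube around a geodesic.

If $\eta=0$, Theorems \ref{D} and \ref{const} give $\dv(S\bar\nabla K)=0$. It is proved in \cite[Sections 6 and 7]{BS} that a connected minimal boundary satisfying this equation is one of the surfaces in Theorem \ref{BS}. All of them are on our list, since the Clifford torus is a tube around a great circle. \qed

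\appendix

\section{Proof of Theorem \ref{D}}\label{appD}

For $\mu>0$ let $V=\mu^2\int_0^\infty e^{-\mu^2t}u_C\,dt$. Then $0\le V\le1$ and $(\Delta+\mu^2)V=\mu^2\chi_\Omega$, so $V$ is of class $C^1$. On $\Sigma$ it equals a constant $A(\mu)$, which tends to $\frac12$ as $\mu\to\infty$. The functions
\[
U_+=\frac{1-V}{1-A}\ \text{ on }\Omega,\qquad U_-=\frac VA\ \text{ on the exterior}
\]
solve $(\Delta+\mu^2)U=0$, equal $1$ on $\Sigma$, and are uniformly bounded for large $\mu$.

\subsection{The expansion}
Work near a point $x\in\Sigma$. Let $\rho$ be the signed distance to $\Sigma$, positive in $\Omega$, and let a prime denote $\bd_\rho$. Extend $\eta$, $\bar\nabla$ and the tangential Laplacian $\bar\Delta$ to the levels of $\rho$. Then $\Delta=-\bd_\rho^2+\eta\bd_\rho+\bar\Delta$. The function $e^{-\Psi}$ solves the equation when
\[
\Psi'^2-\Psi''+\eta\Psi'+\bar\Delta\Psi+|\bar\nabla\Psi|^2=\mu^2 .
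\]
Set formally $\Psi=\mu\rho+\sum_{k\ge0}\psi_k\mu^{-k}$, with $\psi_k=0$ on $\Sigma$, and put $h_k=\psi_k'$. This gives $h_0=-\eta/2$ and
\[
2h_{k+1}=h_k'-\eta h_k-\bar\Delta\psi_k-\sum_{i+j=k}\big(h_ih_j+\scal{\bar\nabla\psi_i}{\bar\nabla\psi_j}\big).
\]
In particular,
\begin{equation}\label{rec}
\begin{aligned}
2h_1&=h_0'+h_0^2-\bar\Delta\psi_0-|\bar\nabla\psi_0|^2,\\
2h_2&=h_1'-\bar\Delta\psi_1-2\scal{\bar\nabla\psi_0}{\bar\nabla\psi_1},\\
2h_3&=h_2'-h_1^2-\bar\Delta\psi_2+O(\rho^2),\\
2h_4&=h_3'-2h_1h_2+O(\rho).
\end{aligned}
\end{equation}

To justify the expansion, truncate $\Psi$ at $k=m$ and call the resulting exponential $U^m$. On $\Omega\cap B_{r_0}(x)$, with $r_0$ small, $U_+-U^m$ is uniformly bounded and $(\Delta+\mu^2)(U_+-U^m)=O(\mu^{-m})$. The difference also vanishes on $\Sigma$. Let $r$ be the distance from $x$. For small $\epsilon>0$ and large $\mu$, the maximum principle gives
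\[
|U_+-U^m|\le C\big(\mu^{-m}+e^{\epsilon\mu(r^2-r_0^2)}\big).
\]
The boundary gradient estimate for $\Delta$ then yields $\nabla(U_+-U^m)(x)=O(\mu^{2-m})$.

The same argument applies to $U_-$, with $-\mu$ in place of $\mu$ in $\Psi$. As $m$ is arbitrary, at each point of $\Sigma$ we have
\[
-U_\pm'\sim\Lambda(\pm\mu),\qquad \Lambda(\mu)=\mu+\sum_{k\ge0}h_k\mu^{-k}.
\]
Continuity of $V'$ gives $(1-A)\Lambda(\mu)+A\Lambda(-\mu)\sim0$, that is,
\begin{equation}\label{ratio}
2A(\mu)-1\sim\frac{h_0+h_2\mu^{-2}+h_4\mu^{-4}+\cdots}{\mu+h_1\mu^{-1}+h_3\mu^{-3}+\cdots}.
\end{equation}
The coefficients of this series are thus constant on $\Sigma$. They vanish under the $\frac12$-property.

\subsection{The coefficients}
The first coefficient is $h_0=-\eta/2$, so $\eta$ is constant on $\Sigma$. Then \eqref{rec} gives, on $\Sigma$,
\[
h_1=\frac{\eta^2}8-\frac{\eta'}4,\qquad h_2=\frac{\eta\eta'-\eta''}8 .
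\]
The second coefficient is therefore $h_2-h_0h_1=\eta^3/16-\eta''/8$. From $S'=S^2+\sigma I$ we get $\eta''=2\tr S^3+2\sigma\eta$. This proves the assertions on $\eta$ and $\tr S^3$.

Now let $n=3$ and let $\Sigma$ be minimal. Its principal curvatures are opposite, so $\eta$ is odd in $\rho$. Precisely, $\eta=b\rho+O(\rho^3)$ with $b=\tr S^2+2\sigma=4\sigma-2K$. The first variation of the induced metric gives
\[
\bar\Delta=\bar\Delta|_{\rho=0}+\rho\mathcal D+O(\rho^2),\qquad \mathcal D\phi=-2\dv(S\bar\nabla\phi).
\]
Write $*$ for functions on $\Sigma$ whose values are not needed. From \eqref{rec} we find successively
\begin{align*}
\psi_0&=-\tfrac14b\rho^2+O(\rho^4),& h_1&=-\tfrac14b+*\rho^2+\tfrac18(\mathcal Db)\rho^3+O(\rho^4),\\
\psi_1&=-\tfrac14b\rho+O(\rho^3),& h_2&=*\rho+\tfrac5{16}(\mathcal Db)\rho^2+O(\rho^3),\\
\psi_2&=O(\rho^2),& h_3&=*+\tfrac5{16}(\mathcal Db)\rho+O(\rho^2).
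\end{align*}
So $h_0=h_2=0$ on $\Sigma$, and the third coefficient in \eqref{ratio} is
\[
h_4=\tfrac5{32}\mathcal Db=\tfrac58\dv(S\bar\nabla K).
\]
This completes the proof. After a Laplace transform, the value agrees with the heat flow invariant $\frac5{16}\dv(S\bar\nabla K)$ of \cite{BS}. \qed

\section{Proof of Theorem \ref{E}}\label{appE}

Let $\mathbf k=\mathbb Z/2$. We use Guillermou's quantization theorem (\cite[Theorem 26.1]{Gu12}; see also \cite{Gu23}). For a compact connected exact Lagrangian $L\subset T^*Q$ with primitive $H$, it provides $\ff\in D^b(\mathbf k_{Q\times\rr})$ with the following two properties.
\begin{itemize}
\item Outside the zero section, the microsupport of $\ff$ is
\[
\{(x,-H(x,\xi);\,r\xi,\,r):\ (x,\xi)\in L,\ r>0\}.
\]
\item The slice $\ff_s=\ff|_{Q\times\{s\}}$ is $0$ for $s\ll0$, and is $\mathbf k_Q$ for $s\gg0$.
\end{itemize}
We also use the microlocal Morse lemma \cite[Corollary 5.4.19]{KS}. It says that the cohomology of the sublevel sets of a function, proper on the support, does not change as long as its differential avoids the microsupport.

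The restriction of $\ff$ to a line $\{x\}\times\rr$ is noncharacteristic, and its microsupport avoids $-ds$. Its cohomology on $(-\infty,s]$ is thus its stalk at $s$. By proper base change, $\ff_s$ is the direct image on $Q$ of $\ff|_{Q\times(-\infty,s]}$. Restriction therefore defines compatible morphisms $\ff_{s'}\to\ff_s$ for $s<s'$.

Normalize $H$ to vanish where $L$ meets the zero section. Then $ds$ avoids the microsupport of $\ff$ wherever $s\ne0$. By the Morse lemma, $\ff_{s'}\to\ff_s$ is an isomorphism on global cohomology if $0\notin[s,s']$. So for each $\epsilon>0$ we have $H^*(Q;\ff_{-\epsilon})=0$, and we have a morphism $\beta:\mathbf k_Q\to\ff_\epsilon$ which is an isomorphism on global cohomology.

Suppose that $H$ has no zero on $L\cap T^*_xQ$ for some $x$. Then $\ff$ is constant on $U\times(-2\epsilon,2\epsilon)$, for a ball $U\ni x$ and a small $\epsilon$. Hence $\ff_\epsilon\to\ff_{-\epsilon}$ is an isomorphism over $U$. The composite $\mathbf k_Q\to\ff_\epsilon\to\ff_{-\epsilon}$ is an element of $H^0(Q;\ff_{-\epsilon})=0$. It follows that $\beta|_U=0$, so $\beta$ annihilates cohomology with support in $\{x\}$. But the generator of $H^{\dim Q}(Q;\mathbf k)$ comes from a class supported at $x$, and $\beta$ is injective on global cohomology. This is a contradiction.

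Thus $\{H=0\}\subset L$ projects onto $Q$, and so has positive measure in $L$. By analyticity $H\equiv0$, and $\lambda|_L=0$. As $L$ is Lagrangian, the radial vector field of $T^*Q$ is tangent to $L$. Being compact and invariant under dilations, $L$ lies in the zero section. \qed

\section{Proof of Theorem \ref{C}}

The heat kernel of $M^n_\sigma$ depends only on time and distance. Hence uniform density implies \eqref{iso}, and $\frac12$-uniform density implies the $\frac12$-property.

For the converse on $\sss^n$, recall that $f_k(x)=\int_\Omega Z_k(x\cdot y)\,dy$, where the zonal polynomial $Z_k$ has degree $k$. By \eqref{ck}, the image of the volume of $\Omega$ under $y\mapsto x\cdot y$ has moments independent of $x\in\Sigma$. So this measure on $[-1,1]$ is itself independent of $x$, which is uniform density. Under the $\frac12$-property, $c_0=\frac12$ and $c_k=0$ for $k\ge1$. The measure is then half of the corresponding measure for the whole sphere.

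For the surfaces (1) and (2) of Theorem \ref{B}, uniform density follows from homogeneity. For a helicoid, the half-turn about the ruling through $x$ fixes $x$ and exchanges the two sides, so every ball centred at $x$ is bisected. \qed

\begin{thebibliography}{99}

\bibitem{AQ} M.~Agranovsky and E.~T.~Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, \emph{J. Funct. Anal.} 139 (1996), 383--414.

\bibitem{BSa} A.~Bisterzo and S.~Sakaguchi, Rigidity for two-phase overdetermined problems in $\sss^n$, arXiv:2609.15103.

\bibitem{BS} A.~Bisterzo and A.~Savo, Rigidity of an overdetermined heat equation and minimal helicoids in space-forms, arXiv:2507.08389.

\bibitem{CSU} L.~Cavallina, S.~Sakaguchi and S.~Udagawa, A characterization of a hyperplane in two-phase heat conductors, \emph{Comm. Anal. Geom.} 31 (2023), 1867--1888.

\bibitem{CR} T.~E.~Cecil and P.~J.~Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.

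\bibitem{Gu12} S.~Guillermou, Quantization of conic Lagrangian submanifolds of cotangent bundles, arXiv:1212.5818.

\bibitem{Gu23} S.~Guillermou, Sheaves and symplectic geometry of cotangent bundles, \emph{Ast\'erisque} 440 (2023).

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{MPSS} R.~Magnanini, D.~Peralta-Salas and S.~Sakaguchi, Stationary isothermic surfaces in Euclidean 3-space, \emph{Math. Ann.} 364 (2016), 97--124.

\bibitem{MPS} R.~Magnanini, J.~Prajapat and S.~Sakaguchi, Stationary isothermic surfaces and uniformly dense domains, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4821--4841.

\bibitem{Mu} H.~F.~M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren I, II, \emph{Math. Ann.} 251 (1980), 57--71, and 256 (1981), 215--232.

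\bibitem{Ni} J.~C.~C.~Nitsche, Characterizations of the mean curvature and a problem of G.~Cimmino, \emph{Analysis} 15 (1995), 233--246.

\bibitem{Sa16} A.~Savo, Heat flow, heat content and the isoparametric property, \emph{Math. Ann.} 366 (2016), 1089--1136.

\bibitem{Sa18} A.~Savo, Geometric rigidity of constant heat flow, \emph{Calc. Var. Partial Differential Equations} 57 (2018), article 156.

\bibitem{Vi} C.~Viterbo, Symplectic topology as the geometry of generating functions, \emph{Math. Ann.} 292 (1992), 685--710.

\end{thebibliography}
\end{document}
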